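\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Mb}{\overline{\mathcal M}_{g,n}}
\newcommand{\Jb}{\overline{J}_{g,n}}

\title[Counting compactified universal Jacobians]{The number of compactified universal Jacobians and a criterion for their projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The modular compactifications of the universal Jacobian over $\Mb$ are classified by V-functions. We characterize the classical V-functions by explicit inequalities, answering a question of Fava, Pagani and Viviani, and we show that there are infinitely many minimal non-classical ones in every positive genus. We then find the logarithmic asymptotics of the number of compactifications. The number of fine ones is $2^{(g(g+1)/4+o(1))\binom{n}{\lfloor n/2\rfloor}}$ for fixed $g\geq1$, and $2^{(2^{n-1}+o(1))g}$ for fixed $n\geq 1$. If the non-fine ones are included, the bases become $3$ and $1+\sqrt2$. Almost all these spaces are non-projective.
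\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{History and motivation}

A reducible nodal curve usually has many compactified Jacobians. Those of Oda and Seshadri \cite{OS}, and their relative versions due to Esteves \cite{Es}, depend on the choice of a polarization. Over the moduli space of unpointed stable curves, a compactification was built by Caporaso \cite{Ca} and by Pandharipande \cite{Pan}. Marked points leave more room: Kass and Pagani \cite{KP}, and Melo \cite{Me}, obtained a fine compactified universal Jacobian over $\Mb$ from each chamber of a hyperplane arrangement in a space of polarizations. The compactifications defined by a polarization are now called \emph{classical}.

They are not the only ones. Pagani and Tommasi \cite{PT} classified the fine compactified universal Jacobians in genus $1$, and found non-classical examples. Fava \cite{Fa} extended the classification to every genus, and showed that non-classical examples exist exactly when $g,n>0$ and $2g+n\geq8$. Fava, Pagani and Viviani \cite{FPV} then classified all the modular compactifications, fine or not, by integer-valued functions which they call V-functions. They proved that there are finitely many isomorphism classes for each $(g,n)$, and they asked for a characterization of the V-functions that are classical \cite[Open Question (2)]{FPV}. Viviani \cite{Vi} showed that the classical compactifications are exactly the ones that are projective over $\Mb$. This gives the question a geometric meaning, but it does not say how to recognize a classical V-function from its values.

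In this paper we give such a numerical characterization, and we determine how large the two classes of compactifications are. As far as we know, the order of growth of the number of compactifications was not known in any positive genus. It is governed by the antichains of a poset. For fixed $g$ this leads to Dedekind's problem on monotone Boolean functions, whose logarithmic asymptotics is due to Kleitman \cite{Kl}. For fixed $n$ it leads to a count of lattice paths.

\subsection{The results}

We assume throughout that $g,n\geq1$ and $(g,n)\neq(1,1)$. In the remaining cases every compactification is classical \cite{FPV}.

A V-function $\sigma$ of characteristic $\chi$ assigns an integer to each \emph{type} $x=(e;h,A)$. A type describes a connected subcurve of genus $h$, carrying the markings in $A$ and meeting its connected complement in $e$ points. We set $\delta(x)=2h-2+e$. We have $\sigma(x)+\sigma(x^c)\in\{\chi,\chi+1\}$, where $x^c$ is the complementary type, and $x$ is \emph{degenerate} if the sum is $\chi$. A collection of types $x_1,\dots,x_N$ with $e\geq2$, repetitions allowed, is \emph{balanced of order $r\geq 1$} if every marking occurs in exactly $r$ of them and $\sum_j\delta(x_j)=r(2g-2)$.

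\begin{Thm*}[\ref{thm:criterion}]
A V-function $\sigma$ is classical if and only if every balanced collection of order $r$ satisfies
\[
\sigma(x_1)+\dots+\sigma(x_N)\geq r\chi,
\]
with equality only if all the $x_j$ are degenerate. It suffices to test the collections with at most $n+1$ distinct members.
\end{Thm*}

The proof uses linear programming duality, as in the theorem of Bondareva \cite{Bo} and Shapley \cite{Sh} on the core of a game. In Theorem \ref{thm:minimal} we show that $r$ cannot be bounded independently of $n$. Moreover, for each $g$ and infinitely many $n$, there is a non-classical V-function that becomes classical when any two markings are identified. On the other hand, every V-function lies within distance $46$ of a polarization, whatever $g$ and $n$ are (Theorem \ref{thm:close}).

We then turn to enumeration. Let $N_2(g,n)$ be the number of compactified universal Jacobian spaces up to isomorphism over $\Mb$, and let $N_1(g,n)$ be the number of fine ones.

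\begin{Thm*}[\ref{thm:largen} and \ref{thm:largeg}]
Let $\lambda\in\{1,2\}$. For fixed $g$ and $n\to\infty$, we have
\[
\log N_\lambda(g,n)=(1+o(1))\,\frac{g(g+1)}4\binom{n}{\lfloor n/2\rfloor}\log(1+\lambda).
\]
For fixed $n$ and $g\to\infty$, we have
\[
\log N_\lambda(g,n)=2^{n-1}g\log(1+\sqrt\lambda)+O(\sqrt g\,\log g).
\]
\end{Thm*}

By contrast, the number of projective compactifications is $2^{(1+o(1))n^2}$ in the first regime, and at most polynomial in $g$ in the second (Proposition \ref{prop:projective}). So in both regimes almost all modular compactifications are non-projective. We do not treat the case in which $g$ and $n$ grow together.

Section \ref{sec:types} fixes the notation and recalls the classification. Section \ref{sec:classical} deals with classical V-functions. In Section \ref{sec:antichains} we bound families of V-functions by weighted counts of antichains, and in Section \ref{sec:count} we deduce the asymptotic formulas.

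\section{Types and V-functions}\label{sec:types}

\subsection{The poset of types}

We set $[n]:=\{1,\dots,n\}$ and $m:=2g-2+n$. Following \cite{FPV}, a \emph{(half-vine) type} is a triple $x=(e;h,A)$, with $e,h\in\Z$ and $A\subset[n]$, such that
\[
e\geq1,\qquad 0\leq h\leq g+1-e,\qquad 0<\delta(x)+|A|<m,
\]
where $\delta(x):=2h-2+e$. Its \emph{complement} is $x^c:=(e;g+1-e-h,[n]\setminus A)$. We have $\delta(x)\equiv e\pmod 2$ and $\delta(x^c)=2g-2-\delta(x)$. Also $x^c\neq x$, because $n\geq1$.

A \emph{triangle} is a multiset $[x_1,x_2,x_3]$ given by the valences, genera and legs of the vertices of a stable $n$-legged graph of genus $g$ with three pairwise adjacent vertices and no loops. Explicitly, three triples $x_i=(e_i;h_i,A_i)$ with $h_i\geq0$ and $\delta(x_i)+|A_i|>0$ form a triangle if and only if
\begin{enumerate}
\item[(a)] $[n]$ is the disjoint union of $A_1,A_2,A_3$, and $\sum_i\delta(x_i)=2g-2$;
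\item[(b)] there are positive integers $a_{ij}=a_{ji}$ such that $e_i=a_{ij}+a_{ik}$ whenever $\{i,j,k\}=\{1,2,3\}$.
\end{enumerate}

We denote by $\D$ the set of \emph{non-separating} types, that is, those with $e\geq2$. Every member of a triangle lies in $\D$, and $\delta\geq0$ on $\D$. We order $\D$ by setting
\[
x=(e;h,A)\leq x'=(e';h',A')\quad\text{if}\quad A\subset A'\ \text{ and }\ |e-e'|\leq\delta(x')-\delta(x).
\]
Taking complements reverses the order. If $x<x'$, we define their \emph{difference} as
\[
x'-x:=\Bigl(|e-e'|+2;\ \tfrac12\bigl(\delta(x')-\delta(x)-|e-e'|\bigr),\ A'\setminus A\Bigr).
\]

\begin{Lem}\label{lem:order}
If $x<x'$, then $[x,\,x'-x,\,(x')^c]$ is a triangle. Conversely, if $[x,y,(x')^c]$ is a triangle for some $y$, then $x<x'$.
\end{Lem}

\begin{proof}
Assume that $x<x'$ and set $y=x'-x$. Then $\delta(y)=\delta(x')-\delta(x)$, which gives (a). Since $x\neq x'$, we have $\delta(y)+|A'\setminus A|>0$. For (b), take $a_{13}=\min(e,e')-1$, $a_{12}=e-a_{13}$ and $a_{23}=e'-a_{13}$.

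Conversely, in a triangle $[x,y,(x')^c]$ we have $A\subset A'$ and
\[
|e-e'|=|a_{12}-a_{23}|\leq a_{12}+a_{23}-2\leq\delta(y)=\delta(x')-\delta(x).
\]
Finally $x\neq x'$, because $\delta(y)+|A'\setminus A|>0$.
\end{proof}

\subsection{V-functions}

\begin{Def}[\cite{FPV}]
A \emph{V-function} of characteristic $\chi\in\Z$ is an integer-valued function $\sigma$ on the set of types with the following properties.
\begin{enumerate}
\item For every $x$ we have $\sigma(x)+\sigma(x^c)-\chi\in\{0,1\}$. We call $x$ \emph{degenerate} if this number is $0$.
\item No triangle has exactly two degenerate members. For a triangle $[x_1,x_2,x_3]$, the number $\sum_i\sigma(x_i)-\chi$ is $1$ or $2$ if no member is degenerate, $1$ if exactly one is, and $0$ if all are.
\end{enumerate}
We say that $\sigma$ is \emph{general} if no type is degenerate.
\end{Def}

The values of $\sigma$ on types with $e=1$ are subject only to condition (1). We encode the remaining values by the \emph{height function} $\tau\colon\D\to\Z$, defined by $\tau(x):=2\sigma(x)$ if $x$ is degenerate and $\tau(x):=2\sigma(x)-1$ otherwise. In these terms, conditions (1) and (2) become:
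\begin{enumerate}
\item[(H1)] $\tau(x)+\tau(x^c)=2\chi$;
\item[(H2)] for every triangle, either $\sum_i\tau(x_i)=2\chi$, or $\sum_i\tau(x_i)=2\chi\pm1$ and the three values are odd.
\end{enumerate}
We let $\Sigma_2$ be the set of all height functions, of any characteristic, and $\Sigma_1$ the subset of those taking only odd values. By Lemma \ref{lem:order}, for $x<x'$ we have
\begin{equation}\label{eq:step}
\tau(x')-\tau(x)-\tau(x'-x)\in\{-1,0,1\},
\end{equation}
and this number is nonzero exactly when the three values are odd.

The next lemma is the source of all our examples.

\begin{Lem}\label{lem:construct}
Let $\tau\colon\D\to\{1,2,3\}$ satisfy $\tau(x)+\tau(x^c)=4$. Assume that, whenever $x<x'$, we have $\tau(x)=1$ or $\tau(x')=3$. Then $\tau$ is a height function of characteristic $2$.
\end{Lem}

\begin{proof}
In a triangle we have $x_i<x_j^c$ for $i\neq j$, so $\tau(x_i)=1$ or $\tau(x_j)=1$. Hence the three values are $1,1,t$ with $t\in\{1,2,3\}$, and (H2) holds in each case.
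\end{proof}

A \emph{polarization of degree $\chi$} is a function on $\D$ of the form
\[
\phi(x)=\beta\,\delta(x)+\sum_{i\in A}\alpha_i,\qquad\text{where }\beta,\alpha_i\in\R\text{ and }(2g-2)\beta+\sum_{i=1}^n\alpha_i=\chi.
\]
We have $\phi(x)+\phi(x^c)=\chi$. We call $\phi$ \emph{positive} if $\beta$ and all the $\alpha_i$ are positive.

\begin{Exa}\label{exa:free}
Let $\phi$ be a positive polarization of degree $2$. Set $\tau(x)=1$ if $\phi(x)<1$, and $\tau(x)=3$ if $\phi(x)>1$. On each complementary pair with $\phi=1$, choose the values $(1,3)$, $(2,2)$ or $(3,1)$ arbitrarily. Since $\phi$ is strictly increasing on $\D$, Lemma \ref{lem:construct} shows that $\tau$ is a height function.
\end{Exa}

\subsection{Compactified universal Jacobians}

A \emph{compactified universal Jacobian stack} is an open substack of the stack of rank-$1$ torsion-free sheaves of Euler characteristic $\chi$ on stable $n$-pointed curves of genus $g$ that has a proper relative good moduli space over $\Mb$. The latter is a \emph{compactified universal Jacobian space}. Both are called \emph{fine} if the space is the $\mathbb G_m$-rigidification of the stack.

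The group $\Z^{n+1}\rtimes\{\pm1\}$ acts on $\Sigma_1$ and $\Sigma_2$ by $\tau\mapsto\pm\tau+2\psi$, where $\psi$ is a polarization with integer coefficients. This is the effect of dualizing and of tensoring by line bundles on the universal curve.

A V-function is \emph{classical} if it is the round-up of the degree function of an $\R$-line bundle of relative degree $\chi$ on the universal curve. On $\D$ these degree functions are the polarizations. On each complementary pair with $e=1$, twisting by a boundary divisor gives any two real values with sum $\chi$, and changes no other value \cite[Section 4]{FPV}. Hence $\sigma$ is classical if and only if $\sigma|_\D=\lceil\phi\rceil$ for a polarization $\phi$ of degree $\chi$.

The following results are all the geometry that we use.

\begin{Thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item[(i)] \textnormal{(Fava, Pagani and Viviani \cite{FPV})} Compactified universal Jacobian stacks are in bijection with V-functions, and the fine ones correspond to the general V-functions. The spaces $\Jb(\sigma_1)$ and $\Jb(\sigma_2)$ are isomorphic over $\Mb$ if and only if the height functions of $\sigma_1$ and $\sigma_2$ lie in the same orbit.
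\item[(ii)] \textnormal{(Viviani \cite{Vi})} The space $\Jb(\sigma)$ is projective over $\Mb$ if and only if $\sigma$ is classical.
\end{enumerate}
\end{Thm}

In particular, $N_\lambda(g,n)$ is the number of orbits in $\Sigma_\lambda$.

\section{Classical V-functions}\label{sec:classical}

This section compares arbitrary V-functions with polarizations. We first decide when a V-function is the round-up of a polarization, and then we bound the distance between the two in general.

\subsection{Balanced collections}

For $x=(e;h,A)\in\D$ we set $\nu(x):=(\delta(x),\mathbf 1_A)\in\Z^{n+1}$, and we set $\nu_0:=(2g-2,\mathbf 1_{[n]})$. A collection $x_1,\dots,x_N\in\D$ is balanced of order $r$ exactly when $\sum_j\nu(x_j)=r\nu_0$. We call it an \emph{obstruction} for $\sigma$ if $\sum_j\sigma(x_j)<r\chi$, or if $\sum_j\sigma(x_j)=r\chi$ and some $x_j$ is nondegenerate.

\begin{Thm}\label{thm:criterion}
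For a V-function $\sigma$, the following are equivalent:
\begin{enumerate}
\item $\sigma$ is classical, that is, $\Jb(\sigma)$ is projective over $\Mb$;
\item $\sigma$ has no obstruction;
\item $\sigma$ has no obstruction with at most $n+1$ distinct members.
\end{enumerate}
\end{Thm}

\begin{proof}
If $\sigma|_\D=\lceil\phi\rceil$, then $x\in\D$ is degenerate if and only if $\phi(x)\in\Z$. A balanced collection has $\sum_j\phi(x_j)=r\chi$, so (1) implies (2). Clearly (2) implies (3).

Assume (3), and consider
\[
\Pi:=\Bigl\{c\in\R_{\geq0}^{\D}\ ;\ \sum_x c_x\nu(x)=\nu_0\Bigr\}.
\]
This set is nonempty because $\nu(x)+\nu(x^c)=\nu_0$. It is bounded because the vectors $\nu(x)$ are nonnegative and nonzero. A vertex $c$ of $\Pi$ is rational and has at most $n+1$ nonzero coordinates, so clearing denominators gives a balanced collection with at most $n+1$ distinct members. Therefore $\sum_xc_x\sigma(x)\geq\chi$, and the inequality is strict if the support of $c$ contains a nondegenerate type.

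Set $\sigma_\epsilon(x):=\sigma(x)$ if $x$ is degenerate, and $\sigma_\epsilon(x):=\sigma(x)-\epsilon$ otherwise. For small $\epsilon>0$ we have $\sum_xc_x\sigma_\epsilon(x)\geq\chi$ at all the vertices of $\Pi$, hence on $\Pi$. By linear programming duality, there is $u=(\beta,\alpha)\in\R^{n+1}$ such that
\[
u\cdot\nu_0\geq\chi\qquad\text{and}\qquad u\cdot\nu(x)\leq\sigma_\epsilon(x)\ \text{ for every }x\in\D.
\]
Decreasing $\alpha_1$ preserves the inequalities on the right, so we may assume $u\cdot\nu_0=\chi$. Then $\phi(x):=u\cdot\nu(x)$ is a polarization of degree $\chi$, and
\[
\chi-\sigma_\epsilon(x^c)\leq\phi(x)\leq\sigma_\epsilon(x).
\]
If $x$ is degenerate, this gives $\phi(x)=\sigma(x)$. Otherwise it gives $\sigma(x)-1<\phi(x)<\sigma(x)$. Hence $\sigma|_\D=\lceil\phi\rceil$.
\end{proof}

\subsection{Minimal non-classical V-functions}

Given distinct $i,j\in[n]$, let $\pi\colon[n]\to[n-1]$ be a surjection with $\pi(i)=\pi(j)$. The map $(e;h,A)\mapsto(e;h,\pi^{-1}(A))$ preserves complements and triangles. Composing a V-function $\sigma$ with it, we get a V-function with $n-1$ markings, which we call a \emph{collision} of $\sigma$. Every collision of a classical V-function is classical.

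The next construction adapts the magic square games of Taylor and Zwicker \cite{TZ}.

\begin{Thm}\label{thm:minimal}
Let $g\geq1$, $k\geq2$ and $n=k^2+2$. There is a general V-function $\sigma$ that is not classical, that has no obstruction of order less than $k$, and all of whose collisions are classical.
\end{Thm}

\begin{proof}
Identify $[n]$ with the cells of a $k\times k$ square together with two more elements $p$ and $q$. Let $R_i$ and $C_j$ be the rows and the columns, and set
\[
x_i:=(2;0,\{p\}\cup R_i),\qquad y_j:=(2;0,\{p\}\cup C_j).
\]
Let $\Phi\subset\R^{n+1}$ be the affine space of coefficients of the polarizations of degree $2$ with $\phi(x_i)=\phi(y_j)=1$ for all $i,j$. It contains a positive point: give a small value $\epsilon>0$ to $\beta$ and to all the cells, set $\alpha_p=1-k\epsilon$, and solve for $\alpha_q$.

We claim that if $x=(e;h,A)\in\D$ satisfies $\phi(x)=1$ on all of $\Phi$, then $x$ or $x^c$ is one of the $x_i,y_j$. Indeed, in this case
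\[
\nu(x)=\sum_ia_i\nu(x_i)+\sum_jb_j\nu(y_j)+c\,\nu_0,\qquad\text{with}\quad\sum_ia_i+\sum_jb_j+2c=1.
\]
The coordinate $q$ gives $c\in\{0,1\}$. Replacing $x$ by $x^c$ if necessary, we can assume $c=0$. Then $p\in A$, $q\notin A$ and $\delta(x)=0$, so $(e;h)=(2;0)$. The matrix $(a_i+b_j)$ has entries in $\{0,1\}$, with sum $k$. If neither $(a_i)$ nor $(b_j)$ were constant, it would have three distinct entries. So its support is a single row or a single column, and the claim follows.

By the claim, there is a positive point of $\Phi$ for which $\phi$ takes the value $1$ only on the $x_i$, the $y_j$ and their complements. Apply Example \ref{exa:free} with $\tau(x_i)=\tau(y_j^c)=1$, and let $\sigma$ be a general V-function with this height function. On $\D$ we have $\sigma\geq\phi$, with equality exactly on the $x_i$ and the $y_j^c$. Hence the obstructions for $\sigma$ are the balanced collections made of these $2k$ types.

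Suppose that $x_i$ is taken $s_i$ times and $y_j^c$ is taken $t_j$ times. The collection is balanced of order $r$ if and only if $\sum_i s_i=\sum_j t_j=r$ and $s_i+(r-t_j)=r$ for all $i,j$. This means that all the multiplicities are equal to $r/k$. So obstructions exist, their order is at least $k$, and each of them contains all the $2k$ types.

Any two markings are separated by one of the sets $\{p\}\cup R_i$ or $\{p\}\cup C_j$. An obstruction for a collision would give an obstruction for $\sigma$ with no member separating the two identified markings, which is impossible. We conclude by Theorem \ref{thm:criterion}.
\end{proof}

\subsection{Approximation by polarizations}

We use the following theorem of Kalton and Roberts \cite{KR}. Let $f$ be a real function on the subsets of a finite set, with $f(\emptyset)=0$ and $|f(W\cup W')-f(W)-f(W')|\leq\Delta$ for disjoint $W,W'$. Then there is an additive set function $\mu$ with $|f-\mu|\leq\frac{89}2\Delta$. The constant has since been improved, see \cite{HK}, but we do not need this.

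\begin{Thm}\label{thm:close}
Let $\sigma$ be a V-function of characteristic $\chi$ with height function $\tau$. There is a polarization $\phi$ of degree $\chi$ such that $|\tau-2\phi|\leq91$. In particular, $|\sigma-\phi|\leq46$ on $\D$.
\end{Thm}

\begin{proof}
Let $S=[n]\sqcup T$, where $|T|=2g-2$. For a nonempty $W\subsetneq S$, let $x_W\in\D$ be the unique type with $e\in\{2,3\}$, $\delta(x_W)=|W\cap T|$ and markings $W\cap[n]$. Then $x_W^c=x_{S\setminus W}$.

If $W_1,W_2,W_3$ are nonempty and partition $S$, then $[x_{W_1},x_{W_2},x_{W_3}]$ is a triangle. Indeed, either none or two of these types have $e=3$. We take $a_{ij}=2$ if $e_i=e_j=3$, and $a_{ij}=1$ otherwise.

Set $f(W):=\tau(x_W)/2$, $f(\emptyset):=0$ and $f(S):=\chi$. By (H1) and (H2), the theorem of Kalton and Roberts applies with $\Delta=1/2$, and gives an additive $\mu$ with $|f-\mu|\leq89/4$. Since $f$ is invariant under the permutations of $T$, we can average and assume that $\mu$ is invariant too. We then add $\chi-\mu(S)$ to the mass of the marking $1$. This gives a polarization $\phi$ of degree $\chi$ with $|\tau(x_W)-2\phi(x_W)|\leq89$ for all $W$.

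It remains to consider $x=(e;h,A)$ with $e\geq4$. Choose $W$ with $\nu(x_W)=\nu(x)$, and set
\[
y:=(\lfloor e/2\rfloor+1;h,A),\qquad z:=(\lceil e/2\rceil+1;0,\emptyset).
\]
Then $[y,z,x^c]$ is a triangle with $a_{12}=1$, and $[y,z,x_W^c]$ is a triangle with $a_{12}=\lfloor e/2\rfloor$. So both $\tau(x)$ and $\tau(x_W)$ are within $1$ of $\tau(y)+\tau(z)$. Since $\phi(x)=\phi(x_W)$, we get $|\tau(x)-2\phi(x)|\leq91$.
\end{proof}

We call a height function \emph{reduced} if $0\leq\chi\leq m$ and $|\tau|\leq2m+91$. The next lemma lets us count functions instead of orbits.

\begin{Lem}\label{lem:orbits}
Every orbit contains a reduced height function. Every orbit contains at most $2^{n+2}$ height functions with values in $\{1,2,3\}$.
\end{Lem}

\begin{proof}
After an integral translation, the polarization in Theorem \ref{thm:close} has its coefficients in $[0,1)$. This proves the first statement.

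Suppose that $\pm\tau+2\psi$ has values in $\{1,2,3\}$, and fix the sign. Evaluating at $(2;0,\{i\})$ leaves at most two choices for the coefficient $\alpha_i$ of $\psi$. If $g\geq2$, evaluating at $(3;0,\emptyset)$ leaves at most two choices for $\beta$. If $g=1$, then $\delta=0$ on $\D$ and $\beta$ plays no role.
\end{proof}

\section{Height functions and antichains}\label{sec:antichains}

From now on $\lambda\in\{1,2\}$. For a finite poset $X$ we set
\[
Z_\lambda(X):=\sum_{S}\lambda^{|S|},
\]
where $S$ runs over the antichains of $X$. We show that sums of this kind bound the number of height functions, and then we estimate them in the two cases that we need.

\subsection{The antichain bound}

Height functions need not be monotone on $\D$. However, their values at two comparable types cannot move in opposite directions while the value at the difference stays fixed.

\begin{Lem}\label{lem:comonotone}
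Let $x<x'$, and let $\tau_1,\tau_2$ be height functions that agree at $x'-x$. If $\tau_1(x)<\tau_2(x)$, then $\tau_1(x')\leq\tau_2(x')$.
\end{Lem}

\begin{proof}
Assume that $\tau_1(x')>\tau_2(x')$, and let $d_i$ be the number \eqref{eq:step} for $\tau_i$. Then
\[
2\geq d_1-d_2=\bigl(\tau_1(x')-\tau_2(x')\bigr)+\bigl(\tau_2(x)-\tau_1(x)\bigr)\geq2.
\]
So $d_1=1$ and $d_2=-1$, and hence the four values are odd. Each of the two differences in parentheses is then at least $2$, a contradiction.
\end{proof}

A family $\mathcal G$ of subsets of a finite set \emph{shatters} a set $S$ if every subset of $S$ has the form $S\cap G$ with $G\in\mathcal G$. Pajor's lemma \cite{Paj} states that $\mathcal G$ shatters at least $|\mathcal G|$ sets.

Given $Y\subset\D$, we say that two distinct types are \emph{$Y$-linked} if they are comparable and their difference lies in $Y$.

\begin{Prop}\label{prop:bound}
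Let $X,Y\subset\D$, and assume that every element of $X$ is $Y$-linked to an element of $Y$. Let $\mathcal F\subset\Sigma_\lambda$ be a family of height functions that agree on $Y$. Then the number of distinct restrictions to $X$ of members of $\mathcal F$ is at most $\sum_S\lambda^{|S|}$, where $S$ runs over the subsets of $X$ with no $Y$-linked pair.
\end{Prop}

\begin{proof}
By \eqref{eq:step}, the members of $\mathcal F$ take at most $\lambda+1$ values at each $x\in X$. Let $\Omega$ be the set of pairs $(x,t)$, where $x\in X$ and $t$ is one of these values other than the smallest. There are at most $\lambda$ pairs over each $x$. The restriction $\tau|_X$ is equivalent to the set
\[
G_\tau:=\{(x,t)\in\Omega\ ;\ \tau(x)\geq t\}.
\]
Consider a subset of $\Omega$ shattered by the sets $G_\tau$, and two distinct elements $(x,t)$ and $(x',t')$ of it. There are $\tau_1,\tau_2\in\mathcal F$ such that
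\[
\tau_1(x)<t\leq\tau_2(x)\qquad\text{and}\qquad\tau_2(x')<t'\leq\tau_1(x').
\]
Hence $x\neq x'$, and $x,x'$ are not $Y$-linked by Lemma \ref{lem:comonotone}. So there are at most $\sum_S\lambda^{|S|}$ shattered sets, and we conclude by Pajor's lemma.
\end{proof}

\subsection{Antichains of sets}

Let $\mathcal B$ be the poset of subsets $A\subset\{2,\dots,n\}$ with $2n/5\leq|A|\leq3n/5$. For $\lambda=1$ the next lemma follows from Kleitman's theorem \cite{Kl}. We give a proof that covers both weights. It uses the container algorithm of Kleitman and Winston \cite{KW}; see also \cite{BTW} for this method in the Boolean lattice.

\begin{Lem}\label{lem:boolean}
As $n\to\infty$, we have $\log Z_\lambda(\mathcal B)\leq(\frac12+o(1))\binom n{\lfloor n/2\rfloor}\log(1+\lambda)$.
\end{Lem}

\begin{proof}
Set $d:=n^{3/4}$ and $M:=\binom{n-1}{\lfloor(n-1)/2\rfloor}=(\frac12+o(1))\binom n{\lfloor n/2\rfloor}$. Fix an enumeration of $\mathcal B$.

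Given an antichain $S$, start with $U=\mathcal B$ and $T=\emptyset$. As long as some member of $U$ is comparable to at least $d$ other members of $U$, take the first such $A$ and delete it from $U$. If $A\in S$, also add $A$ to $T$ and delete from $U$ everything comparable to $A$. At the end we have $T\subset S\subset T\cup U$ and $|T|\leq2^n/d$. The run can be reconstructed from the final set $T$, so $T$ determines the final set $U$.

To bound $|U|$, take a uniformly random maximal chain of subsets of $\{2,\dots,n\}$. Let $A\subsetneq A'$ be in $\mathcal B$. Given that the chain contains $A$, it contains $A'$ with probability $\binom{n-1-|A|}{|A'\setminus A|}^{-1}$, which is at most $3/n$ for large $n$. Thus each $A\in U$ is the largest member of $U$ on the chain with probability at least $(1-3d/n)/M$. These events are disjoint, so $|U|\leq(1+o(1))M$.

The antichains giving a fixed $T$ contribute at most $\lambda^{|T|}(1+\lambda)^{|U|}$ to $Z_\lambda(\mathcal B)$. The sum of $\lambda^{|T|}$ over all the possible $T$ is at most $(3\lambda d)^{2^n/d}$. Its logarithm is $o(M)$, because $M$ has order $2^n/\sqrt n$.
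\end{proof}

\subsection{Antichains in a strip}

A \emph{path} is an integer-valued function $p$ on an interval of $\Z$ with increments $\pm1$. A \emph{valley} of $p$ is an interior point $e$ such that $p(e-1)=p(e+1)=p(e)+1$. Let $P_\lambda(w)$ be the sum of $\lambda^{\#\text{valleys}}$ over the paths with $w$ steps and a given starting point. This is the sum of the entries of $\left(\begin{smallmatrix}1&\lambda\\1&1\end{smallmatrix}\right)^{w-1}$, and the matrix has eigenvalues $1\pm\sqrt\lambda$. Hence, for an absolute constant $C$,
\begin{equation}\label{eq:paths}
(1+\sqrt\lambda)^{w-1}\leq P_\lambda(w)\leq C(1+\sqrt\lambda)^w.
\end{equation}

For $2\leq e\leq g+1$ and $A\subset[n]$, the \emph{row} $R(e,A)$ is the set of types in $\D$ of the form $(e;h,A)$. It is a chain with at most $g$ elements, whose differences lie in $R(2,\emptyset)$.

\begin{Lem}\label{lem:strip}
Let $I\subset\{2,\dots,g+1\}$ be an interval with $w$ elements, and let $X=\bigcup_{e\in I}R(e,A)$. Then $Z_\lambda(X)\leq1+3g\,P_\lambda(w+1)$.
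\end{Lem}

\begin{proof}
Identify each element of $X$ with the pair $(e,\delta)$. To a nonempty antichain $S$ we attach the function
\[
p(e):=\min_{(e',\delta')\in S}\bigl(\delta'+|e-e'|\bigr),
\]
defined on the interval $I$ enlarged by one point at each end. It is $1$-Lipschitz and $p(e)\equiv e\pmod2$, so it is a path. Its first value lies between $1$ and $3g$.

If $(e,\delta)\in S$, then every other $(e',\delta')\in S$ has $\delta'+|e-e'|\geq\delta+2$. So $p(e)=\delta$ and $e$ is a valley. If the minimum defining $p(e)$ is attained with $e'\neq e$, then $p$ decreases from $e$ towards $e'$, and $e$ is not a valley. Hence $S$ is the set of points $(e,p(e))$ with $e$ a valley, and the bound follows.
\end{proof}

\section{The number of compactified universal Jacobians}\label{sec:count}

We now prove the asymptotic formulas. By Lemma \ref{lem:orbits}, for the upper bounds it is enough to count reduced height functions. For the lower bounds it is enough to construct many height functions with values in $\{1,2,3\}$, as the factor $2^{n+2}$ is negligible in both regimes.

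\subsection{Many marked points}

\begin{Thm}\label{thm:largen}
For fixed $g\geq1$ and $n\to\infty$, we have
\[
\log N_\lambda(g,n)=(1+o(1))\,\frac{g(g+1)}4\binom{n}{\lfloor n/2\rfloor}\log(1+\lambda).
\]
\end{Thm}

\begin{proof}
There are $g(g+1)/2$ pairs $(e;h)$ with $e\geq2$ and $0\leq h\leq g+1-e$.

We start with the upper bound. Let $Y\subset\D$ be the set of types with $|A|<2n/5$, and $X\subset\D$ the set of types with $A\in\mathcal B$. Every type in $\D$, or its complement, lies in $X\cup Y$. So a height function is determined by $\chi$ and by its restrictions to $X$ and $Y$. By Hoeffding's inequality, $|Y|=O(2^n\exp(-n/50))$. Hence the number of possibilities for $\chi$ and $\tau|_Y$, with $\tau$ reduced, has logarithm $o(2^n/\sqrt n)$.

Fix these data, and let $n$ be large. Given $(e;h,A)\in X$, choose $A_0\subset A$ with $\lfloor|A|/2\rfloor$ elements. Both $(e;h,A_0)$ and the difference $(2;0,A\setminus A_0)$ lie in $Y$, so Proposition \ref{prop:bound} applies. Two distinct elements of $X$ with the same pair $(e;h)$ and nested sets of markings are $Y$-linked, since their difference has at most $n/5$ markings. So there are at most $Z_\lambda(\mathcal B)^{g(g+1)/2}$ possibilities for $\tau|_X$, and Lemma \ref{lem:boolean} gives the upper bound.

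For the lower bound, let $\eta\in\{0,1\}$ be the parity of $n$, and consider the positive polarization of degree $2$
\[
\phi(x):=\frac{2}{m+\eta}\bigl(\delta(x)+|A|+\eta\,\mathbf 1_A(1)\bigr).
\]
Fix $(e;h)$ and set $s:=(m+\eta)/2-(2h-2+e)$, which is an integer equal to $n/2+O(1)$. The number of sets $A$ with $\phi(e;h,A)=1$ is
\[
\binom{n-1}{s}+\binom{n-1}{s-1-\eta}=(1+o(1))\binom n{\lfloor n/2\rfloor}.
\]
So there are $(1+o(1))\frac{g(g+1)}4\binom n{\lfloor n/2\rfloor}$ complementary pairs with $\phi=1$. By Example \ref{exa:free}, each pair offers $1+\lambda$ independent choices for an element of $\Sigma_\lambda$.
\end{proof}

\subsection{Large genus}

\begin{Thm}\label{thm:largeg}
For fixed $n\geq1$ and $g\to\infty$, we have
\[
\log N_\lambda(g,n)=2^{n-1}g\log(1+\sqrt\lambda)+O(\sqrt g\,\log g).
\]
\end{Thm}

\begin{proof}
Set $w:=\lceil\sqrt g\rceil$. A height function is determined by $\chi$ and by its restrictions to the rows $R(e,A)$ with $1\notin A$. A reduced one has $O(g)$ possible values of $\chi$, and $O(g)$ possible values at any given type. We prove the upper bound by applying Proposition \ref{prop:bound} in three stages.

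First we treat $R(2,\emptyset)$. It consists of the types $u_h=(2;h,\emptyset)$ with $1\leq h\leq g-1$, and $u_{h'}-u_h=u_{h'-h}$. Suppose that the values on $Y=\{u_1,\dots,u_H\}$ are fixed. The types $u_h$ with $H<h\leq2H$ are $Y$-linked to $u_H$ and to each other, so there are at most $1+\lambda H$ possible restrictions to them. Doubling $H$ repeatedly, we find $g^{O(\log g)}$ possible restrictions to $R(2,\emptyset)$.

Next, fix the restriction to $R(2,\emptyset)$ and consider another row. Once the value at its least element is fixed, there are at most $1+\lambda g$ possible restrictions to the row. So a single row has $O(g^2)$ possible restrictions. Let $Y$ now be the union of the rows $R(e,\emptyset)$ with $e\leq w+2$ and of the rows $R(e,A)$ with $1\notin A$ and $e\equiv2\pmod w$. It consists of $O(\sqrt g)$ rows, so there are $g^{O(\sqrt g)}$ possible restrictions to $Y$.

Finally, fix the restriction to $Y$. Take $A$ with $1\notin A$ and $e_0\geq 2$ with $e_0\equiv2\pmod w$. Let $X$ be the union of the rows $R(e,A)$ with $e_0<e<e_0+w$. Each $(e;h,A)\in X$ is smaller than $(e_0;h+e-e_0,A)\in Y$, and is $Y$-linked to it. Any two distinct comparable elements of $X$ are $Y$-linked as well. So there are at most $Z_\lambda(X)$ possible restrictions to $X$. For each of the $2^{n-1}$ sets $A$ there are $O(\sqrt g)$ such blocks $X$, with at most $g$ rows in total. By Lemma \ref{lem:strip} and \eqref{eq:paths}, the product of all these numbers is at most $(1+\sqrt\lambda)^{2^{n-1}g}g^{O(\sqrt g)}$. This proves the upper bound.

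We now prove the lower bound. A \emph{marked path} is a path with a chosen subset of its valleys, which we require to be empty if $\lambda=1$. Up to translation, there are $P_\lambda(w)$ marked paths with $w$ steps. So there is an integer $b$ such that at least $P_\lambda(w)/(w+1)$ of them have total increment $b$. Reading them backwards, we get as many with total increment $-b$.

For each $A$ with $1\notin A$, build a marked path $p_A$ on $\{2,3,\dots\}$ by concatenating such pieces, with total increments $b$ and $-b$ alternately, starting from
\[
p_A(2)=2\lceil g/2\rceil+6w(n-|A|).
\]
The path stays within $2w$ of its starting value. Hence $p_A(e)\equiv e\pmod2$, we have $g\leq p_A\leq g+O(w)$, and $p_{A'}<p_A$ whenever $A\subsetneq A'$. For $x=(e;h,A)\in\D$ with $1\notin A$, we set
\[
\tau(x):=\begin{cases}
1&\text{if }\delta(x)<p_A(e);\\
2&\text{if $\delta(x)=p_A(e)$ and $e$ is a marked valley of $p_A$};\\
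3&\text{otherwise,}
\end{cases}
\]
and $\tau(x^c):=4-\tau(x)$.

Let us check the hypothesis of Lemma \ref{lem:construct}. Suppose that $x=(e;h,A)<x'=(e';h',A')$, with $\tau(x)\geq2$ and $\tau(x')\leq2$. If $1\notin A'$, then
\[
p_{A'}(e')\geq\delta(x')\geq\delta(x)+|e-e'|\geq p_A(e)+|e-e'|\geq p_A(e')\geq p_{A'}(e').
\]
So equality holds throughout. It follows that $A=A'$, that $e\neq e'$ because $x\neq x'$, and that $p_A$ decreases from $e'$ towards $e$. Then $e'$ is not a valley and $\tau(x')=3$, a contradiction. The case $1\in A$ follows by taking complements. If $1\in A'\setminus A$, then $\delta(x)\geq g$ and $\delta((x')^c)\geq g$. This gives $\delta(x')\leq g-2<\delta(x)$, again a contradiction. Hence $\tau\in\Sigma_\lambda$.

The row $R(e,A)$ contains types with all the values $\delta\equiv e\pmod 2$ between $e$ and $2g-e$. So $\tau$ determines $p_A(e)$, and whether $e$ is marked, for all $e\leq g-O(w)$. In particular it determines the first $g/w-O(1)$ pieces of each $p_A$. The number of height functions obtained is therefore at least
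\[
\Bigl(\frac{P_\lambda(w)}{w+1}\Bigr)^{2^{n-1}(g/w-O(1))},
\]
and we conclude by \eqref{eq:paths}.
\end{proof}

\subsection{The projective compactifications}

Let $N^{pr}_\lambda(g,n)$ be the number of classes counted by $N_\lambda(g,n)$ that are projective over $\Mb$. We use Zuev's theorem \cite{Zu} that there are $2^{(1+o(1))n^2}$ threshold functions of $n-1$ variables. Equivalently, the hyperplanes $\pm\alpha_1\pm\dots\pm\alpha_n=0$ cut $\R^n$ into $2^{(1+o(1))n^2}$ chambers.

\begin{Prop}\label{prop:projective}
For fixed $n$, we have $N^{pr}_\lambda(g,n)=O(g^{2n+2})$. For fixed $g$, we have $N^{pr}_\lambda(g,n)=2^{(1+o(1))n^2}$. In both cases, $N^{pr}_\lambda(g,n)/N_\lambda(g,n)$ tends to $0$.
\end{Prop}

\begin{proof}
By Theorem \ref{thm:known}, a projective class is represented by $\tau=\lfloor\phi\rfloor+\lceil\phi\rceil$, where the coefficients of $\phi$ lie in $[0,1)$. This function is determined by the position of $(\beta,\alpha)$ with respect to the hyperplanes $\phi(x)=j$, for $x\in\D$ and $0\leq j\leq m$. There are at most $H=(2g-1)2^n(m+1)$ such hyperplanes, and they cut $\R^{n+1}$ into at most $(2H+1)^{n+1}$ faces. This gives both upper bounds.

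Zuev's arrangement is invariant under changes of sign, so at least a fraction $2^{-n}$ of its chambers meet the positive orthant. Choose a positive point $\alpha$ in such a chamber, take $\beta>0$ small, and rescale to get a polarization of degree $2$. It gives the classical height function
\[
\tau(e;h,A)=2+\operatorname{sign}\Bigl(\sum_{i\in A}\alpha_i-\sum_{i\notin A}\alpha_i\Bigr),
\]
which lies in $\Sigma_1$ and determines the chamber. Lemma \ref{lem:orbits} gives the lower bound for fixed $g$. The last statement follows from Theorems \ref{thm:largen} and \ref{thm:largeg}.
\end{proof}

\end{document}
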